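\documentclass{article}
\usepackage{amsmath,amssymb}
\title{CR Structures and\\Finite Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

We study which closed, connected, oriented 5-manifolds with finite fundamental group carry a contact structure that comes from a CR structure. Throughout, CR structures are integrable, of hypersurface type and {\em strictly pseudoconvex}. In dimension at least five the underlying contact structures are exactly the holomorphically fillable ones \cite{bout,hala}. In particular they are strongly symplectically fillable and tight.

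Geiges and Thomas \cite{geth} constructed a contact structure on every spin 5-manifold whose fundamental group has periodic cohomology and odd order not divisible by~9; see also \cite{geth98,geth01}. Their construction starts from lens spaces, and it can be carried out with CR structures. The existence of contact structures as such has since been settled. Every almost contact structure is homotopic to a contact structure, by Casals, Pancholi and Presas \cite{cpp} and Etnyre \cite{etny} in dimension five, and by Borman, Eliashberg and Murphy \cite{bem} in general. These methods rest on overtwistedness and do not yield CR structures. Bowden, Crowley and Stipsicz \cite{bcs} characterized the Stein fillable almost contact manifolds by the vanishing of a bordism class, but this class is already nonzero for lens spaces. We prove the following.

\begin{thm}\label{thm:periodic}
Let $M$ be a closed, connected, oriented $5$-manifold whose fundamental group is finite and has periodic cohomology. Then every almost contact structure on $M$ is homotopic to a CR structure. In particular, $M$ admits a CR structure if and only if $W_3(M)=0$.
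\end{thm}

Thus the spin hypothesis and both restrictions on the order of the group in \cite[Theorem~1]{geth} can be dropped, and one obtains a holomorphically fillable structure in each homotopy class. By \cite[Lemma~2]{geth} the condition $W_3(M)=0$ holds whenever the universal cover is spin, for instance for every quotient of $S^5$ by a smooth free action of a finite group.

Periodicity can be weakened as well. Call an element of $H_5(\pi)=H_5(B\pi;\Z)$ a {\em link class} if it is represented by a map to $B\pi$ from a disjoint union of links of isolated complex threefold singularities.

\begin{thm}\label{thm:abelian}
Let $M$ be a closed, connected, oriented $5$-manifold with finite fundamental group~$\pi$, and let $f:M\to B\pi$ classify the universal cover. Assume that the Sylow $2$-subgroups of $\pi$ are cyclic (possibly trivial) or generalized quaternion. Let $\varphi$ be an almost contact structure on $M$ with torsion first Chern class.

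{\rm (i)} $\varphi$ is homotopic to a CR structure if and only if $f_*[M]\in H_5(\pi)$ is a link class.

{\rm (ii)} This is always the case if the Sylow subgroups of odd order are abelian.
\end{thm}

Every spin 5-manifold has an almost contact structure with $c_1=0$. So it admits a CR structure if its fundamental group is, say, abelian of odd order, or $\mathrm{SL}_2(\F_q)$ with $q$ odd.

One might now expect Theorem~\ref{thm:periodic} to hold for all finite groups. The topological obstructions to CR structures found by Bungart \cite{bung} (see also Popescu-Pampu \cite{pope}) and by Takeuchi \cite{take} lie in rational cohomology, and they vanish on 5-manifolds with finite fundamental group. Nevertheless the expectation is false, and `abelian' in Theorem~\ref{thm:abelian} cannot even be replaced by `of nilpotency class two'.

\begin{thm}\label{thm:counter}
For every odd prime $p$ and every $n\geq 3$ there is a closed, stably parallelizable (hence almost contact) manifold $M$ of dimension $2n-1$, with fundamental group a finite $p$-group of nilpotency class two, such that no closed manifold homotopy equivalent to $M$ admits a CR structure. For $n=3$ one can take $M$ to be a rational homology sphere with fundamental group of order $p^{200}$.
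\end{thm}

We do not determine exactly which finite groups satisfy the conclusion of Theorem~\ref{thm:periodic}. Noncyclic abelian 2-groups are left open, as is the case of non-torsion $c_1$ in Theorem~\ref{thm:abelian}.

The reduction to bordism groups and to Sylow subgroups in Sections 2 and~3 follows \cite{geth,bcs,kwsc}. The work lies in finding enough singularities, since quotient singularities no longer suffice. We use
\begin{itemize}
\item cones over projective manifolds, divisors in such cones, and double branched covers (Section~4);
\item for 2-groups, degeneracy loci of Lagrangian subbundles on quotients of $\C^6$ (Section~5).
\end{itemize}
Theorems \ref{thm:periodic} and~\ref{thm:abelian} are deduced in Section~6, and Theorem~\ref{thm:counter} is proved in Section~7. We refer to \cite{ston} for unitary and special unitary bordism and to \cite{sega} for equivariant $K$-theory.

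\section{Finite fundamental groups and bordism}

Recall from \cite[VI.9]{brow} that a finite group has periodic cohomology exactly when each of its Sylow subgroups $P$ is cyclic or generalized quaternion. Such a $P$ embeds in $\SU(2)$, and $H^3(P;\Z)=0$. Complex line bundles over the classifying space of a finite group will be identified with characters.

Let $\lambda$ be a complex line bundle over a space~$X$. Write $\Omega_k(X;\lambda)$ for the bordism group of closed stably complex $k$-manifolds $N$ with a map $f:N\to X$ and an isomorphism $\det TN\cong f^*\lambda$. There are forgetful homomorphisms
\[ \Omega_k(X;\lambda)\to\Omega_k^{\U}(X),\quad x\mapsto\bar x,
\qquad\mbox{and}\qquad h:\Omega_k(X;\lambda)\to H_k(X).\]
The groups $\Omega_*(X;\lambda)$ are the $\SU$-bordism groups of a Thom spectrum over~$X$, so there is a spectral sequence
\begin{equation}\label{eq:ahss}
E^2_{r,s}=H_r(X;\Omega_s^{\SU})\Longrightarrow\Omega_{r+s}(X;\lambda).
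\end{equation}
For $s=0,\dots,5$ the groups $\Omega^{\SU}_s$ are $\Z,\Z_2,\Z_2,0,\Z,0$, with generators $1$, $\eta$, $\eta^2$ and the K3 surface. In this range $M\SU\to ko$ is an isomorphism on homotopy groups.

Now let $(M,\varphi)$ be a closed, connected almost contact 5-manifold with finite fundamental group~$\pi$. Take the Moore--Postnikov factorization
\[ M\stackrel{f}{\longrightarrow}X\stackrel{\lambda}{\longrightarrow}\CP^\infty \]
of $c_1(\varphi)$ in which $f$ is 2-connected, $\lambda$ is injective on $\pi_2$, and $\pi_i(X)=0$ for $i\geq 3$. This defines a class $[M,\varphi]\in\Omega_5(X;\lambda)$. If $c_1(\varphi)$ is torsion, then $X=B\pi$. Otherwise $X$ is a principal $\CP^\infty$-fibration over~$B\pi$. For a subgroup $P\subset\pi$ let $X_P$ be the corresponding covering of~$X$. If $H^3(P;\Z)=0$, then $X_P$ is homotopy equivalent to $BP$ or to $BP\times\CP^\infty$.

\begin{lem}\label{lem:sylow}
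The group $\Omega_5(X;\lambda)$ is finite. If $p$ is a prime and $P$ a Sylow $p$-subgroup of~$\pi$, its $p$-primary part lies in the image of $\Omega_5(X_P;\lambda)$.
\end{lem}

\begin{pf}
The space $X$ is of finite type and has no rational homology in odd degrees, so finiteness follows from~(\ref{eq:ahss}). The transfer of $X_P\to X$ followed by the projection is a self-map of the Thom spectrum which multiplies homology by $[\pi:P]$. It is therefore a $p$-local equivalence; cf.~\cite{kwsc,geth}.
\end{pf}

\section{Link classes and a reduction theorem}

By a {\em link} we mean the link of an isolated singularity of a pure-dimensional complex space, smooth points being allowed. It carries a natural stable complex structure, and we use freely that it does not depend on the distance function chosen to define it. An element of $\Omega_{2n-1}(X;\lambda)$ or $H_{2n-1}(X)$ is a {\em link class} if it is represented by a finite disjoint union of links. The map to $X$ and the isomorphism of line bundles are only required to be continuous. Link classes are preserved by $h$ and by maps of spaces. They are closed under addition, so in a finite group they form a subgroup.

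\begin{thm}\label{thm:reduction}
Let $(M,\varphi)$ and $(X,\lambda)$ be as in Section~$2$. Then $\varphi$ is homotopic to a CR structure if and only if $[M,\varphi]\in\Omega_5(X;\lambda)$ is a link class.
\end{thm}

This is a variant of \cite[Theorem~3]{geth} and of the main theorem of~\cite{bcs}. For one direction we use Eliashberg's theorem \cite{elia}, \cite[Chapter~8]{ciel} in the following form.
\begin{itemize}
\item[(E)] Let $W$ be a compact cobordism of dimension $2n\geq 6$, obtained from $\partial_-W$ by attaching handles of index at most~$n$. Let $J$ be an almost complex structure on $W$ that is integrable near $\partial_-W$, and let $\partial_-W$ be a regular level of a strictly plurisubharmonic function, defined near it, which increases into~$W$. Then $J$ is homotopic, relative to a neighbourhood of $\partial_-W$, to a complex structure for which $\partial_+W$ is strictly pseudoconvex.
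\end{itemize}
For the other direction we use a cobordism that appears in~\cite{pope}.

\begin{lem}\label{lem:cobordism}
Let $M$ be a closed, connected CR manifold of dimension $2n-1\geq5$. Then there is a complex cobordism $W$ from a disjoint union of links to $M$ such that, up to homotopy, $W$ is obtained from $M$ by attaching cells of dimension at least~$n$.
\end{lem}

\begin{pf}
By \cite{bout,hala}, $M$ bounds a compact normal Stein space with finitely many singular points. By \cite[Section~2]{pope} this space has a strictly plurisubharmonic defining function which attains its minimum exactly on a finite set containing the singular points, and is a squared distance function near that set. Remove a small sublevel set and make the function Morse on the remainder~$W$. All indices are at most~$n$, so those of its negative are at least~$n$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:reduction}]
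Suppose that $\varphi$ is a CR structure, and let $W$ be as in Lemma~\ref{lem:cobordism}. The homotopy fibre of $X\to\CP^\infty$ is connected and aspherical, and $(W,M)$ has cells of dimension at least~3 only. Hence the lift $f$ of the classifying map of $\det TW$ extends from $M$ to~$W$, and $[M,\varphi]$ is a link class.

Conversely, let $W$ be a bordism over $(X,\lambda)$ from a union $L$ of links to~$M$. The manifolds in this bordism theory are classified by the homotopy pull-back $X\times_{\CP^\infty}B\U$, which is of finite type and has the same $\pi_1$ and $\pi_2$ as~$X$. By surgery below the middle dimension \cite[Proposition~4]{krec}, \cite[Section~2]{bcs} we may assume that $W$ is connected and that $W\to X$ is an isomorphism on $\pi_1$ and~$\pi_2$. Since $f$ is 2-connected, so is the pair $(W,M)$. By \cite[Theorem~3]{wall}, $W$ is built from $M$ with handles of index at least~3, and hence from $L$ with handles of index at most~3.

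The map $\SO(5)/\U(2)=\SO(6)/\U(3)=\CP^3\to\SO/\U$ is an isomorphism on $\pi_i$ for $i\leq5$. This has two consequences. First, the stable complex structure on $W$ comes from an almost complex structure which near $L$ is the complex structure of the singularities. Secondly, the almost contact structure that it induces on $M$, being stably homotopic to~$\varphi$, is homotopic to~$\varphi$. Now apply~(E).
\end{pf}

\section{Cones, divisors and odd primes}

A {\em standard product} is a manifold $(S^{2j-1}/H)\times Y$, where $j\geq1$, the finite group $H$ acts freely and unitarily on $S^{2j-1}\subset\C^j$, and $Y$ is a connected complex projective manifold. It comes with a map to $BH\times Y$.

Fix a very ample bundle ${\cal O}(1)$ on~$Y$. For $a\geq1$ let $Z_a$ be the quotient by $H$ of the complement of the zero section in ${\cal O}(-a)\otimes\C^j$. That complement is the punctured affine cone over a Segre embedding of $Y\times\CP^{j-1}$. So $Z_a$ is the complement of an isolated singular point in an affine variety, and the link is $L_a=S({\cal O}(-a)\otimes\C^j)/H$.

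\begin{lem}\label{lem:product}
For some $a\geq1$ the link $L_a$ and the standard product represent the same class in $\Omega_*^{\U}(BH\times Y)$.
\end{lem}

\begin{pf}
Let $k=\dim_\C Y$. Sending a manifold with a line bundle $\ell$ to the manifold $S(\ell\otimes\C^j)/H$ defines a homomorphism
\[ \tau:\Omega^{\U}_{2k}(\CP^\infty\times Y)\longrightarrow\Omega^{\U}_{2k+2j-1}(BH\times Y).\]
Its image is torsion, because the transfer to $\Omega^{\U}_*(Y)$ is rationally injective and sphere bundles bound disc bundles. The source is finitely generated, so the image is killed by some integer $q\geq1$.

The class of $(Y,{\cal O}(-a),\mathrm{id})$ in the source is $\sum_i\beta_i\times(e_a^i\cap[Y])$, where $e_a\in M\U^2(Y)$ is the Euler class of ${\cal O}(-a)$ and the $\beta_i$ are the standard basis of $\Omega_*^{\U}(\CP^\infty)$. In terms of the formal group law $\Phi$ we have $e_{a\pm1}=\Phi(e_a,e_{\pm1})$. Hence the sequence $(e_a)$ is purely periodic in the finite group $M\U^2(Y)/q$, and $e_a\equiv e_0=0$ mod~$q$ for some $a\geq1$. Then $\tau$ takes the same value on ${\cal O}(-a)$ as on the trivial bundle.
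\end{pf}

To control the determinant bundle we use the twisted form
\[ \partial_\lambda:\Omega_{k+2}^{\U}(X)\longrightarrow\Omega_k(X;\lambda) \]
of a homomorphism of Conner and Floyd~\cite{cofl}. It sends $f:N\to X$ to the zero set $N'$ of a transverse section of $\det TN\otimes f^*\lambda^{-1}$. By adjunction, $\det TN'\cong f^*\lambda$.

\begin{lem}\label{lem:divisor}
Let $N$ be a $7$-dimensional standard product, and let $BH\times Y\to X$ be a map under which $\lambda$ pulls back to the tensor product of a character of $H$ and an algebraic line bundle on~$Y$. Then $\partial_\lambda[N]$ is a link class.
\end{lem}

\begin{pf}
Replace $N$ by the link $L_a$ of Lemma~\ref{lem:product}. The bundle $\det TZ_a\otimes\lambda^{-1}$ is algebraic, and it is generated by its sections because $Z_a$ is quasi-affine. By Bertini's theorem a general section is transverse to zero. The closure of its zero set either misses the vertex or has an isolated singularity there. Its (possibly empty) link is its transverse intersection with a small copy of~$L_a$, and so represents $\partial_\lambda[L_a]$.
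\end{pf}

At odd primes our problem now becomes one of group homology.

\begin{prop}\label{prop:odd}
Let $\pi$ be a finite group, $\chi$ a character, and $x\in\Omega_5(B\pi;\chi)$ an element of odd order. If $h(x)$ is a link class, then so is~$x$.
\end{prop}

\begin{pf}
We first find a link class $y\in\Omega_5(B\pi;\chi)$ with $h(y)=2h(x)$. It suffices to treat a single map $L\to B\pi$, where $L$ is the link of a normal germ $(Z,0)$. The character $\chi$ defines a flat holomorphic line bundle of finite order on $Z^*=Z\setminus0\simeq L$. Put $\ell=\det TZ^*\otimes\chi^{-1}$.

The finite cyclic covering of $Z^*$ that trivializes $\chi$ extends to a finite normal covering $\hat Z\to Z$ \cite{grre}. The pull-back of $\ell^2$ is a power of the anticanonical bundle and so extends coherently to~$\hat Z$. An eigensheaf of the direct image is then a coherent extension of $\ell^2$ to~$Z$. After shrinking~$Z$, therefore, $\ell^2$ is generated by finitely many sections, and it has a holomorphic section $w$ transverse to zero. The manifold $\{t\in\ell:t^2=w\}$ is a double branched cover of~$Z^*$ with determinant bundle $\det TZ^*\otimes\ell^{-1}=\chi$. The closure of the branch locus is analytic by the Remmert--Stein theorem, so this cover extends to a finite normal covering of~$Z$, again by~\cite{grre}. The links of the points over $0$ map to $Z^*\simeq L$ with total degree two. This gives~$y$.

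By (\ref{eq:ahss}), four times any element of $\ker h$ is a combination of classes $[S^1\times K]$, with $K$ a projective K3 surface and the map to $B\pi$ factoring through~$S^1$. We have
\[ 2[S^1\times K]=\partial_\chi[S^1\times K\times\CP^1],\]
since the line bundle defining $\partial_\chi$ is here the pull-back of ${\cal O}_{\CP^1}(2)$. The circle can be written as $S^1/H$ with $H\subset\pi$ cyclic, so this is a link class by Lemma~\ref{lem:divisor}. Thus $8(2x-y)$ is a link class. Hence so is $16x$, and so is~$x$.
\end{pf}

\begin{prop}\label{prop:abelian}
If $A$ is a finite abelian $p$-group with $p$ odd, then every element of $H_5(A)$ is a link class.
\end{prop}

\begin{pf}
We show that $H_5(A)$ is generated by Pontrjagin products of the forms $L^5$, $L^3\times T^2$ and $L^1\times T^4$, where $L^k$ is a $k$-dimensional lens space mapped to $BA$ by a homomorphism of its cyclic covering group. Even-dimensional tori carry projective structures, so Lemma~\ref{lem:product} then gives the result.

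Write $A=\bigoplus_i\Z_{m_i}$. The chain complex of $BA$ is the tensor product of complexes with bases $e_0,e_1,\dots$ and differentials $de_{2k}=m_ie_{2k-1}$. Apart from degree zero it is the direct sum of the subcomplexes
\[ C_\alpha=\bigotimes_{\alpha_i>0}\langle e_{2\alpha_i-1},e_{2\alpha_i}\rangle,\]
where $\alpha$ runs over the nonzero multi-indices. Let $s$ be the number of $i$ with $\alpha_i>0$, and $m$ the least of the corresponding~$m_i$. Then $C_\alpha$ is a shifted Koszul complex, isomorphic to that of the sequence $(m,0,\dots,0)$. Its homology in degree $2|\alpha|-s+t$ is a free $\Z_m$-module of rank $\binom{s-1}{t}$.

For $t=0$ the generator is a product of lens spaces. For $t=s-1$ it is the {\em top class} $z_\alpha=\frac1m d(\bigotimes e_{2\alpha_i})$. In degrees 3 and~5 the only other case is $\alpha=(1,1,1,1)$, $t=1$, where the generators have the form $z_{(1,1)}\times T^2$. (We omit the zero entries of~$\alpha$.) It is therefore enough to show that for $|\alpha|=k\in\{2,3\}$ the class $z_\alpha$ is a combination of lens spaces and classes with $t<s-1$.

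Let $y_i\in H^2(A;\Z)$ be the standard generators. Under the linking pairing with values in $\Q/\Z$, the monomial $y^\alpha$ pairs to $1/m$ with~$z_\alpha$, and to zero with the homology of every other summand. For an integer vector $a$ supported where $\alpha$ is, let $L(a)$ be the standard lens space $S^{2k-1}/\Z_m$, mapped to $BA$ so that $y_i$ pulls back to $a_i$ times the generator. It pairs with $y^\beta$ to $a^\beta/m$. For $\alpha=(k)$, $(1,1)$, $(2,1)$ and $(1,1,1)$ take respectively
\[ L(1),\qquad L(1,1)-L(1,0)-L(0,1),\qquad L(1,1)+L(-1,1)-2L(0,1),\]
\[ \sum_{a\in\{0,1\}^3}(-1)^{3-|a|}L(a).\]
Each of these pairs to $1/m$ or $2/m$ with $y^\alpha$, and to zero with all other monomials of degree~$k$. So it equals $z_\alpha$ or $2z_\alpha$ up to classes with $t<s-1$. As $p$ is odd, this suffices.
\end{pf}

\section{Cyclic and quaternion 2-groups}

\begin{prop}\label{prop:two}
Let $P$ be a cyclic $2$-group or a generalized quaternion group, and $\chi$ a character of~$P$. Then every element of $\Omega_5(BP;\chi)$ is a link class.
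\end{prop}

Embed $P$ in $\SU(2)$ and put $V=\C^2\oplus\C^2\oplus\C^2$. Let $D$ and $S$ be the unit disc and sphere in~$V$. The group $P$ acts freely on~$S$, and the 11-manifold $\bar S=S/P$ has trivial determinant bundle. Put $\mu=\chi^{-1}$. A closed submanifold of $\bar S$ with a complex normal bundle $\nu$ of rank~3 and an isomorphism $\det\nu\cong\mu$ defines a class in $\Omega_5(BP;\chi)$. Every class arises in this way. Indeed, $\bar S\to BP$ is 11-connected, a map of a 5-manifold to $\bar S$ is homotopic to an embedding, and the stable complex structure on its normal bundle destabilizes as in Section~3.

We shall make these submanifolds complex analytic by writing them as Lagrangian degeneracy loci. Such loci, including those of the Koszul bundles used below, were studied by Eisenbud, Popescu and Walter \cite{epw1,epw2} as a source of subcanonical subschemes of codimension three.

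Let $\tilde P=\{(g,z)\in P\times S^1:z^2=\mu(g)\}$, with its character $\zeta(g,z)=z$. A representation or equivariant bundle of $\tilde P$ is {\em twisted} if $(1,-1)$ acts as~$-1$. Let $F$ be a twisted real orthogonal representation of dimension~$2n$. Then $F^c=F\otimes_\R\zeta$ is a complex representation of $P$ with an equivariant nondegenerate symmetric form $F^c\otimes F^c\to\mu$. Its {\em Lagrangians}, that is, its $n$-dimensional isotropic subspaces, correspond to the orthogonal complex structures on~$F$.

A {\em family} $(F,E)$ is a continuous equivariant assignment of a Lagrangian $E_v$ to each $v\in S$. Constant families are the same as twisted unitary representations. A {\em formation} $(F,E,E_0)$ consists of a family and an invariant Lagrangian~$E_0$ such that $\dim(E_v\cap E_0)$ is odd and the line bundle
\[ \delta=(\det E\otimes\det E_0)^{-1}\otimes\mu^n \]
on $\bar S$ is isomorphic to~$\mu$. The isomorphism is unique up to homotopy, since $H^1(\bar S;\Z)=0$.

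Let $\Lag\cong\SO(2n)/\U(n)$ be the manifold of Lagrangians that meet $E_0$ in odd dimension. Its tangent space at $E$ is $\Lambda^2E^*\otimes\mu$. The Lagrangians for which $K=E\cap E_0$ has dimension $k$ form a submanifold $\Sigma_k$ with normal bundle $\Lambda^2K^*\otimes\mu$. For $k\geq5$ its real codimension is at least~20. So for a generic formation the set
\[ \{v\in S:\dim(E_v\cap E_0)\geq3\}/P \]
is a closed 5-dimensional submanifold of~$\bar S$, with normal bundle $\nu=\Lambda^2K^*\otimes\mu$. The perfect pairing $E/K\otimes E_0/K\to\mu$ gives
\[ \det\nu=(\det K)^{-2}\otimes\mu^3\cong\delta\cong\mu.\]
Thus a formation has a {\em degeneracy class} in $\Omega_5(BP;\chi)$. This class is invariant under homotopies of~$E$. It is also unchanged on adding a triple $(F',E',E_0')$ with $E'$ constant and complementary to~$E_0'$.

\begin{lem}\label{lem:top}
Every element of $\Omega_5(BP;\chi)$ is a degeneracy class.
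\end{lem}

\begin{pf}
For large $n$ take $F^c=\C^n\oplus\mu^{\oplus n}$ with the hyperbolic form, and let $E_0=\C^n$, on which $P$ acts trivially. The Lagrangian $E_*=\C\oplus\mu^{\oplus(n-1)}$ is a fixed point in~$\Lag$, and $P$ acts trivially on the fibre of $\delta\otimes\mu^{-1}$ over it. The Picard group of $\Lag$ is infinite cyclic. Lift the action of $P$ to a generator so that it is trivial over~$E_*$, and let $R\to\Lag$ be the unit circle bundle of this generator. Then $\delta\otimes\mu^{-1}$ is equivariantly a power of the generator, and so is equivariantly trivial on~$R$. Consequently every equivariant map $S\to R$ defines a formation.

Remove from $R$ the preimages of the $\Sigma_k$ with $k\geq5$. This does not affect homotopy groups in the range used below. The preimage $\Sigma$ of $\Sigma_3$ is now a closed invariant submanifold of~$R$, whose normal bundle has determinant~$\mu$. Let ${\cal T}\to\bar S$ be the fibrewise Thom space for complex bundles of rank~3 with determinant~$\mu$. It has fibre $T=M\SU(3)$ and is pulled back from $\CP^\infty$. Its sections classify the submanifolds described at the start of this section, up to cobordism. The Pontrjagin--Thom collapse for $\Sigma$ is a fibrewise map
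\[ \gamma:S\times_PR\longrightarrow{\cal T}.\]
We have to lift sections through~$\gamma$, and we first examine it on a fibre.

Both $R$ and $T$ are 5-connected. For $6\leq i\leq10$ we have $\pi_i(R)=KO_{i+2}$ by Bott periodicity, and $\pi_i(T)=\Omega^{\SU}_{i-6}$ by the suspension theorem. In both cases these groups are $\Z,\Z_2,\Z_2,0,\Z$, and $\pi_7$ and $\pi_8$ are generated by composing the generator of $\pi_6$ with $\eta$ and~$\eta^2$.

To compute $\gamma$ on $\pi_6$, restrict to the copy of $\SO(8)/\U(4)$ in~$\Lag$ obtained by adding a fixed summand transverse to~$E_0$. By triality this is the 6-dimensional complex quadric, and it meets $\Sigma_3$ transversely in a linear~$\CP^3$. The circle bundle over the quadric is the manifold of orthonormal pairs $(x,y)$ in~$\R^8$, and $\Sigma$ meets it in $\{y=Jx\}$ for some complex structure~$J$. The 6-sphere $\{x=x_0\}$ intersects this set transversely in one point. So $\gamma$ is an isomorphism on~$\pi_6$, and hence on $\pi_7$ and~$\pi_8$.

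On $\pi_{10}$ it is multiplication by an integer~$q$. Let $k_R,k_T\in H^{11}(K(\Z_2,8);\Z)=\Z_2$ be the first $k$-invariants of the 7-connected covers of $R$ and~$T$. By naturality, $k_T=qk_R$. But $k_T$ is the $k$-invariant $\beta Sq^2\neq0$ of~$ko$. So $q$ is odd. It follows that $\pi_i(T,R)=0$ for $i\leq9$, and that $\pi_{10}(T,R)=\Z_q$.

Now take a section of~${\cal T}$. The complement $\bar S_0$ of an open disc in $\bar S$ has the homotopy type of a 10-complex. The only obstruction to lifting the section over~$\bar S_0$, up to homotopy, lies in $H^{10}(\bar S_0;\Z_q)\cong H_1(P;\Z_q)=0$. The lift extends over the disc because $\pi_{10}(R)\to\pi_{10}(T)$ is injective. Its image under $\gamma$ differs from the given section by an element of $\pi_{11}(T)$. The corresponding submanifolds therefore differ, up to cobordism, by an $\SU$-manifold contained in a disc. Since $\Omega_5^{\SU}=0$, they represent the same element of $\Omega_5(BP;\chi)$.
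\end{pf}

Call a family {\em holomorphic} if it extends to an equivariant holomorphic family of Lagrangians on $V\setminus0$.

\begin{lem}\label{lem:hol}
After adding a constant family, every family is homotopic to a holomorphic one.
\end{lem}

\begin{pf}
In this proof $K$ and $KO$ denote the twisted summands of $\tilde P$-equivariant complex and real $K$-theory. Let $\Gamma$ be the cokernel of realification $K(D,S)\to KO(D,S)$. Then $2\Gamma=0$.

Regard a family $(F,E)$ as an equivariant complex vector bundle on~$S$. By the Thom isomorphism $K^1(D,S)=0$, so $K(D)\to K(S)$ is onto. Hence there are twisted unitary representations $A,B$ and a unitary isomorphism $g:B\to(F,E)\oplus A$ of equivariant bundles over~$S$. Put
\[ \kappa(F,E)=[B,F\oplus A,g]\in\Gamma.\]
For a second choice $(A',B',g')$, the difference of the two classes in $KO(D,S)$ is represented by a complex linear isomorphism $B\oplus A'\to B'\oplus A$ over~$S$. So $\kappa$ is well defined, and it is additive.

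Suppose that $\kappa(F,E)=0$. By adding a complex triple to our choice we can arrange that $[B,F\oplus A,g]=0$ in $KO(D,S)$. This means that $g\oplus\mathrm{id}_C$ extends to a real isomorphism over $D$ for some twisted representation~$C$, which we may take to be unitary. So $g\oplus\mathrm{id}_C$ is homotopic, through equivariant real isometries, to a constant one. Transporting the complex structure of $B\oplus C$ along this homotopy shows that $(F,E)\oplus A\oplus C$ is homotopic to a constant family.

Next we realize every element of $\Gamma$ by a holomorphic family. The representation $V$ is spin, of real dimension~12. Its half-spin representations are $\Lambda^{\rm ev}V$ and $\Lambda^{\rm odd}V$. They are quaternionic, with symplectic forms pairing $\Lambda^iV$ with $\Lambda^{6-i}V$, and Clifford multiplication is $c(v)=v\wedge{}-\iota_v$. For a twisted quaternionic representation~$\rho$, the products $\Lambda^{\rm ev}V\otimes\rho$ and $\Lambda^{\rm odd}V\otimes\rho$ are the complexifications of twisted real representations $F^+_\rho$ and~$F^-_\rho$. The equivariant Thom isomorphism for spin representations \cite{atiy}, in dimension 4 mod~8, says that the classes $[F_\rho^+,F_\rho^-,c]$ generate $KO(D,S)$. Since $2\Gamma=0$, every element of $\Gamma$ is of this form.

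The subspace $(\Lambda^0V\oplus\Lambda^2V)\otimes\rho$ is an invariant Lagrangian. Its image under $c(v)$ is
\[ E_{\rho,v}=(\Lambda^1V\oplus v\wedge\Lambda^2V)\otimes\rho,\]
as one sees by writing $\Lambda^2V=v\wedge v^\perp\oplus\Lambda^2v^\perp$. This depends holomorphically on $v\neq0$, and by construction $\kappa(F^-_\rho,E_\rho)=[F_\rho^+,F_\rho^-,c]$.

Given a family~$E$, choose $\rho$ with $\kappa(E_\rho)=\kappa(E)$. Then $E\oplus E_\rho$ and $E_\rho\oplus E_\rho$ both have $\kappa=0$. So, up to homotopy and the addition of constant families on both sides,
\[ E\simeq E\oplus E_\rho\oplus E_\rho\simeq E_\rho.\]
This proves the lemma.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{prop:two}]
By Lemma~\ref{lem:top} a given element is the degeneracy class of a formation $(F,E,E_0)$. Add to $E$ the constant Lagrangian supplied by Lemma~\ref{lem:hol}, and add its orthogonal complement to~$E_0$. In this way we may assume that $E$ is holomorphic.

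Since $P$ acts freely on $V\setminus0$, there is a finite-dimensional space of equivariant polynomial maps $u:V\to\mathfrak{so}(F^c)$ whose values span $\mathfrak{so}(F^c)$ at every $v\neq0$. For small $u$ and $0<|v|<1$ the map
\[ (u,v)\longmapsto\exp(u(v))E_v\in\Lag \]
is a submersion. By Sard's theorem we can fix $u$ so that the resulting holomorphic map of the punctured ball is transverse to all the~$\Sigma_k$. It then misses $\Sigma_k$ for $k\geq5$. The preimage of $\Sigma_3$ is a closed, $P$-invariant complex submanifold of the punctured ball, of pure dimension~3. By the Remmert--Stein theorem its closure $Z$ is analytic. So $Z/P$ either misses the origin or has an isolated singularity there. Its (possibly empty) link is the degeneracy locus of the family $v\mapsto\exp(u(\varepsilon v))E_{\varepsilon v}$ for small $\varepsilon>0$, and this family is homotopic to~$E$.
\end{pf}

\section{Proof of the existence theorems}

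\begin{pf}[Proof of Theorem~\ref{thm:abelian}]
Here $X=B\pi$. Write $[M,\varphi]=x'+x''$ with $x'$ of 2-power order and $x''$ of odd order. By Lemma~\ref{lem:sylow} and Proposition~\ref{prop:two}, $x'$ is a link class. If $f_*[M]$ is a link class, then so is $h(x'')=f_*[M]-h(x')$, and hence so is~$x''$ by Proposition~\ref{prop:odd}. Conversely, if $[M,\varphi]$ is a link class, then so is $f_*[M]$. Thus (i) follows from Theorem~\ref{thm:reduction}.

The odd part of $H_5(\pi)$ is generated by the images of the homology of the Sylow subgroups of odd order. If these are abelian, $h(x'')$ is a link class by Proposition~\ref{prop:abelian}. This proves~(ii).
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:periodic}]
By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:sylow} it suffices to show that $\Omega_5(X;\lambda)$ consists of link classes whenever $X=BP$ or $X=BP\times\CP^\infty$, where $P$ is a cyclic $p$-group or a generalized quaternion group.

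Let $X=BP$. For $p=2$ this is Proposition~\ref{prop:two}. For odd $p$ the bordism group has odd order by~(\ref{eq:ahss}), and Propositions \ref{prop:odd} and~\ref{prop:abelian} apply.

Let $X=BP\times\CP^\infty$, and let $\ell$ be the pull-back of ${\cal O}(1)$. Then $\lambda=\chi\otimes\ell^d$ for a character $\chi$ and an integer~$d$. Put $\lambda'=\lambda\otimes\ell^{-1}$, and let $\sigma$ denote the operation of passing to the zero set of a transverse section of~$\ell$. The circle bundle of $\ell$ is homotopy equivalent to~$BP$, so there is an exact Gysin sequence
\[ \Omega_5(BP;\chi)\longrightarrow\Omega_5(X;\lambda)\stackrel{\sigma}{\longrightarrow}\Omega_3(X;\lambda').\]
For $x\in\Omega_5(X;\lambda)$ and $z\in\Omega_7^{\U}(X)$ we have
\begin{equation}\label{eq:smith}
\sigma x=\partial_{\lambda'}\bar x\qquad\mbox{and}\qquad\sigma\partial_\lambda z=\partial_{\lambda'}\sigma z.
\end{equation}
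The first identity holds because $\det T\otimes\lambda'^{-1}\cong\ell$ on a representative of~$x$. In the second, both sides are the common zero set of a section of $\ell$ and a section of $\det T\otimes\lambda^{-1}$.

For $j\leq3$ the group $H_{2j-1}(P)$ is generated by space forms $S^{2j-1}/H$ with $H\subset P$. This is clear for $j=1$, and for $j=2$ one takes $S^3/P$. For $j=3$, the cap product with $c_2(\C^2)$ is an isomorphism $H_5\to H_1$ for $P$ and all its subgroups, compatible with inclusions, so lens spaces of cyclic subgroups generate. It follows from the bordism spectral sequence that $\Omega_5^{\U}(X)$ is generated by standard products
\[ (S^{2j-1}/H)\times\CP^i\times Y,\]
with $Y$ projective and the first two factors mapped to $X$ in the obvious way. Replacing $\CP^i$ by $\CP^{i+1}$ gives a preimage under~$\sigma$.

Given~$x$, we can therefore write $\bar x=\sigma z$, where $z$ is an integral combination of standard products to which Lemma~\ref{lem:divisor} applies. So $\partial_\lambda z$ is a link class. By (\ref{eq:smith}) we have $\sigma(x-\partial_\lambda z)=0$. Hence $x-\partial_\lambda z$ comes from $\Omega_5(BP;\chi)$, and it is a link class by the first case.

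The last assertion of the theorem holds because an oriented 5-manifold is almost contact exactly when $W_3=0$.
\end{pf}

\section{Groups of nilpotency class two}

The obstruction behind Theorem~\ref{thm:counter} comes from the fact that the meridian of a smooth divisor commutes with every loop along that divisor. This is the mechanism underlying Bogomolov's description of the unramified Brauer group \cite{bogo} and Samperton's free actions on surfaces that do not bound \cite{samp}.

Let $p$ be an odd prime and $r\geq2$. We use the following odd analogue of a group of Higman~\cite{higm}. Let $G=\F_{p^r}\times\F_{p^r}$, with multiplication
\[ (a,c)(a',c')=(a+a',\,c+c'+aa'^p).\]
This is a central extension $1\to C\to G\to A\to1$ with $A\cong C\cong(\Z_p)^r$. Two elements commute exactly when $aa'^p=a'a^p$. Hence:
\begin{itemize}
\item[$(*)$] Commuting elements of $G$ have linearly dependent images in the $\F_p$-vector space~$A$.
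\end{itemize}
Put $A^*=\Hom(A,\F_p)$. Since $p$ is odd, a map $N\to BA$ induces a ring homomorphism $\Lambda^*A^*\to H^*(N;\F_p)$.

\begin{prop}\label{prop:obstruction}
Let $M$ be a closed, connected CR manifold of dimension $2n-1\geq5$. Then for every map $M\to BG$ the homomorphism $\Lambda^{2n-1}A^*\to H^{2n-1}(M;\F_p)$ is zero.
\end{prop}

\begin{pf}
The map extends over the cobordism of Lemma~\ref{lem:cobordism}, so we may assume that $M$ is the link of a normal singularity. Let $W$ be a resolution of the cone on~$M$ whose exceptional divisor $E=\bigcup E_i$ has simple normal crossings. Since $W\setminus E\simeq M$, we have a homomorphism $\pi_1(W\setminus E)\to G$. Let $a_i\in A$ be the image of a meridian of~$E_i$.

For a line $l\subset A$ let $E_l$ be the union of those $E_i$ for which $a_i$ spans~$l$. Two components that meet have commuting meridians, so by $(*)$ the sets $E_l$ are pairwise disjoint. Choose disjoint regular neighbourhoods $N_l$ of them. The homomorphism to $A$ extends across the components with $a_i=0$, so it is defined on $W\setminus\bigcup E_l$. In that space $M$ is homologous to $\sum_l\partial N_l$. It is therefore enough to show that $\Lambda^{2n-1}A^*$ vanishes on each $N_l\setminus E_l$.

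An element $x\in(A/l)^*$ vanishes on the meridians of~$E_l$ and so defines a class in $H^1(N_l;\F_p)=H^1(E_l;\F_p)$. This class is zero on each component $E_i$ of~$E_l$. Indeed, a loop in $E_i$ can be moved off all other components of $E$ and then lifted to the normal circle bundle. There it commutes with the meridian, so its image in $A$ lies in~$l$ by~$(*)$.

For $k=1,\dots,n$ consider the set of points lying on exactly $k$ components of~$E_l$. Each connected component of this set is contained in one~$E_i$. So all the classes $x$ vanish on this set, and hence on an open neighbourhood of it in~$E_l$. These $n$ open sets cover~$E_l$. Consequently every product of $n$ classes from $(A/l)^*$ is zero on~$N_l$. Finally, $(A/l)^*$ is a hyperplane in $A^*$ and $2n-2\geq n$, so $\Lambda^{2n-1}A^*$ lies in the ideal generated by $\Lambda^n(A/l)^*$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:counter}]
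Put $k=2n-1$ and consider the homomorphisms
\[ \pi_k^s(BG)\longrightarrow H_k(G)\longrightarrow H_k(A)\longrightarrow\Hom(\Lambda^kA^*,\F_p).\]
We claim that the composite is nonzero for large~$r$. The last map is onto, as one sees by evaluating on tori, and its target has order $p^{\binom rk}$. So it suffices to bound the orders of the cokernels of the first two maps.

The cokernel of the second map is controlled by the differentials leaving $E_{k,0}$ in the spectral sequence of the central extension. For $j\geq1$ the group $H_j(C)$ is killed by~$p$. So this cokernel has order at most $p^b$, where
\[ b=\sum_{j\geq1}\dim H_{k-1-j}(A;H_j(C))\leq\dim H_{k-1}(A\times C;\F_p)=\binom{2r+k-2}{k-1}.\]
In the same way, the Atiyah--Hirzebruch spectral sequence bounds the order of the first cokernel by
\[ p^{b'}=\prod_{j\geq1}|\widetilde H_{k-1-j}(G;\pi_j^s)|.\]
Since $\dim H_i(G;\F_p)\leq\dim H_i(A\times C;\F_p)$, we have $b'=O(r^{k-2})$. Hence $b+b'<\binom rk$ for large~$r$, which proves the claim. For $k=5$ only $H_1(G;\pi_3^s)$ contributes to~$b'$, so $b'\leq2r$. Then $r=100$ suffices, because
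\[ \binom{203}{4}+200=68\,685\,250<75\,287\,520=\binom{100}{5}.\]

We obtain a closed framed $k$-manifold $M$ with a map to $BG$ for which $\Lambda^kA^*\to H^k(M;\F_p)$ is nonzero. By framed surgery we may assume that $M$ is connected and $\pi_1(M)=G$. Proposition~\ref{prop:obstruction} shows that no closed manifold homotopy equivalent to $M$ admits a CR structure. On the other hand, $M$ is almost contact, since it is stably complex and $\SO(2n-1)/\U(n-1)\to\SO/\U$ is $(2n-1)$-connected.

Finally, let $k=5$. As $G$ is finite, $H_2(M;\Q)$ is spanned by embedded spheres, and these have trivial normal bundles. Surgery on a rationally nontrivial one lowers $b_2(M)$ by one. It preserves the framing (as $\pi_2(\SO)=0$), the fundamental group, and the class in $H_5(G)$. After finitely many such surgeries $M$ is a rational homology sphere.
\end{pf}

\end{document}
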